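\documentclass[12pt,reqno,twoside]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{bm}
\usepackage{a4wide}
\usepackage{hyperref}

\title[Spiral Delone Sets with Prescribed Geometry]{Spiral Delone Sets with Prescribed Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Spi}{\mathfrak{S}}
\newcommand{\x}{\bm{x}}
\newcommand{\y}{\bm{y}}
\newcommand{\z}{\bm{z}}
\newcommand{\w}{\bm{w}}
\newcommand{\uu}{\bm{u}}
\DeclareMathOperator{\pack}{pack}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

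\begin{document}

\begin{abstract}
A spiral set in $\R^n$ is a set $\{\sqrt[n]{k}\cdot\uu_k\}_{k\ge1}$, where the $\uu_k$ are unit vectors. Adiceam and Tsokanos constructed a spiral Delone set in each dimension $n\ge2$, and asked whether such a set can have an asymptotic density when $n\ge3$.

This paper determines all spiral Delone sets up to deformations whose distortion vanishes at infinity. A uniformly discrete set is shown to be mapped onto a spiral set by a diffeomorphism whose differential tends to the identity if, and only if, it has $(1+o(1))R^n$ points in the ball of radius $R$ about the origin. The size of the displacement required is also determined.

Consequently, spiral Delone sets with an asymptotic density exist in all dimensions, and they attain at infinity the optimal sphere packing density and the optimal ratio of covering to packing radius. The possible limiting distributions of $(\uu_k)_{k\ge1}$ are characterised, and every Delone set is bi--Lipschitz equivalent to a spiral set. Finally, a spiral Delone set is constructed which is a dense forest with the optimal visibility exponent, contrary to a conjecture of Adiceam and Tsokanos.
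\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix an integer $n\ge2$ and put $d=n-1$. The \emph{packing radius} and the \emph{covering radius} of a set $\Lambda\subset\R^n$ are
$$\pack(\Lambda)=\frac12\inf_{\substack{\x,\y\in\Lambda\\ \x\ne\y}}|\x-\y|\qquad\textrm{and}\qquad\cov(\Lambda)=\sup_{\x\in\R^n}\dist(\x,\Lambda).$$
The set is \emph{uniformly discrete} when the former is positive, \emph{relatively dense} when the latter is finite, and \emph{Delone} when both hold. By a \emph{spiral set} we mean a set
\begin{equation}\label{spiral}
\Spi=\{\bm{s}_k\}_{k\ge1},\qquad\bm{s}_k=\sqrt[n]{k}\cdot\uu_k,
\end{equation}
where $(\uu_k)_{k\ge1}$ is a sequence in the unit sphere $\Sph^d$. In terms of the counting function
$$N_\Lambda(R)=\#\{\x\in\Lambda\,:\,|\x|\le R\},$$
spiral sets are those for which $N_\Lambda(R)=\lfloor R^n\rfloor$ holds exactly, for every $R\ge0$.\\

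Planar spiral sets originate in phyllotaxis. Akiyama~\cite{akiyama} proved that the Fermat spiral $\{\sqrt k\,e^{2i\pi k\alpha}\}_{k\ge1}$ is Delone precisely when $\alpha$ is badly approximable, and Marklof~\cite{marklof} gave a criterion for general sequences of angles. Answering a question of Akiyama, Adiceam and Tsokanos~\cite[Theorem~1.1]{AT} then constructed effectively a spiral Delone set in every dimension, by lifting the multiples of a badly approximable vector from the torus to the sphere. Other higher dimensional analogues of the sunflower are proposed in~\cite{GKO,MS}.

Little is known about the geometry that a spiral Delone set can have. The construction in~\cite{AT} comes with no optimal estimate for the two radii, and it is left open in~\cite[\S6]{AT} whether, for $n\ge3$, a spiral Delone set can have an asymptotic density. Here $\Lambda$ has \emph{asymptotic density} $D$ if $\#(\Lambda\cap TX)/T^n\to D\vol(X)$ as $T\to\infty$ for all bounded sets $X$ with null boundary. For a spiral set, this amounts to the equidistribution of $(\uu_k)_{k\ge1}$, and $D$ is then the inverse of the volume $V_n$ of the unit ball. There has also been reason to expect the spiral condition to be restrictive. Adiceam and Tsokanos conjectured in~\cite{ATvis} that a spiral set is never a dense forest (the definition is recalled below), and Tevet~\cite{tevet} showed that the Delone Fermat spirals look like lattices far from the origin.\\

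Say that a $C^\infty$ diffeomorphism $\Phi$ of $\R^n$ is \emph{tangent to the identity at infinity} if its differential $D\Phi(\x)$ tends to the identity as $|\x|\to\infty$. Far from the origin, such a map moves patches of bounded size by almost exact translations. Our main result shows that, up to these maps, the spiral condition imposes nothing beyond the leading term of the counting function.

\begin{thm}\label{main}
Let $n\ge2$ and let $\Lambda\subset\R^n$ be uniformly discrete. There exists a diffeomorphism $\Phi$ tangent to the identity at infinity such that $\Phi(\Lambda)$ is a spiral set if, and only if,
\begin{equation}\label{count}
N_\Lambda(R)\sim R^n\qquad\textrm{as}\quad R\to\infty.
\end{equation}
More precisely, given $\theta\in[0,1]$, there exists such a diffeomorphism with $|\Phi(\x)-\x|=o(|\x|^\theta)$ if, and only if,
\begin{equation}\label{counttheta}
N_\Lambda(R)=R^n+o\left(R^{d+\theta}\right).
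\end{equation}
It can then be chosen so that $\Phi(\x)$ is a positive multiple of $\x$ outside a compact set.
\end{thm}

No rate of convergence is assumed in~\eqref{count}, and nothing is assumed about the distribution of $\Lambda$ in cones or in balls not centred at the origin.

A \emph{limit at infinity} of $\Lambda$ is a limit, in the Chabauty topology, of translates $\Lambda-\x_j$ with $|\x_j|\to\infty$. The \emph{hull} of $\Lambda$ is the closure of the set of all its translates. It is \emph{minimal} if it is the hull of each of its elements, as is the case for lattices and for the vertex sets of Penrose tilings. Let $\sigma$ denote the uniform probability measure on $\Sph^d$.

\begin{cor}\label{coro}
Let $n\ge2$.
\begin{enumerate}
\item A probability measure $\mu$ on $\Sph^d$ is the limiting distribution of the directions $(\uu_k)_{k\ge1}$ of some spiral Delone set if, and only if, $c\sigma\le\mu\le C\sigma$ for some constants $c,C>0$. In particular, spiral Delone sets with an asymptotic density exist in $\R^n$.
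\item Every minimal hull of a Delone set is, after a dilation, the set of limits at infinity of a spiral Delone set with an asymptotic density.
\item Every Delone set is mapped onto a spiral set by a bi--Lipschitz homeomorphism of $\R^n$.
\end{enumerate}
\end{cor}

The first point settles the problem in~\cite[\S6]{AT}. By the third one and the examples of Burago--Kleiner~\cite{BK} and McMullen~\cite{mcmullen}, some spiral Delone sets are not bi--Lipschitz equivalent to $\Z^n$.

Theorem~\ref{main} also leads to the sharp quantitative form of~\cite[Theorem~1.1]{AT}. Set
$$\pack_\infty(\Lambda)=\lim_{R\to\infty}\pack\left(\Lambda\setminus B(\bm0,R)\right)\qquad\textrm{and}\qquad\cov_\infty(\Lambda)=\limsup_{|\x|\to\infty}\,\dist(\x,\Lambda).$$
Let $\Delta_n$ and $\Theta_n$ be the optimal densities of a packing and of a covering of $\R^n$ by equal balls. Let $\kappa_n\le2$ be the infimum of $\cov(\Lambda)/\pack(\Lambda)$ over all Delone sets, that is, the packing--covering constant of~\cite{LP}.

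\begin{thm}\label{radii}
Let $n\ge2$.
\begin{enumerate}
\item Every spiral Delone set $\Spi\subset\R^n$ satisfies
\begin{equation}\label{three}
\pack_\infty(\Spi)\le\Delta_n^{1/n},\qquad\cov_\infty(\Spi)\ge\Theta_n^{1/n},\qquad\frac{\cov_\infty(\Spi)}{\pack_\infty(\Spi)}\ge\kappa_n.
\end{equation}
Each of these bounds is best possible, even among spiral Delone sets with an asymptotic density, and the first and the third are attained by such sets.
\item For an absolute constant $C$, there is a spiral Delone set $\Spi\subset\R^n$ with an asymptotic density such that
$$2\pack(\Spi)\ge(Cn\log n)^{-1/n}\qquad\textrm{and}\qquad\cov(\Spi)\le(Cn\log n)^{1/n}.$$
\end{enumerate}
\end{thm}

As $\Theta_n$ is at least an absolute constant times $n$ (see~\cite{CFR}), the infimum of the covering radii of spiral Delone sets is therefore $1+(\log n+O(\log\log n))/n$ as $n\to\infty$. In a fixed dimension, the passage to infinity in the first point cannot be dispensed with in general. When $n=2$, the point $-\frac{\sqrt2-1}{2}\uu_1$ shows that $\cov(\Spi)\ge(1+\sqrt2)/2>\Theta_2^{1/2}$.

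The proof of Theorem~\ref{main} is probabilistic, but for periodic sets it can be replaced with an explicit rule (Proposition~\ref{explicit}). This gives effectively constructible spiral Delone sets with an asymptotic density in all dimensions. The one obtained from the hexagonal lattice has $\pack_\infty^2=\pi/\sqrt{12}\approx0.907$, against $\pi/(2\sqrt5)\approx0.702$ for the sunflower spiral (see~\cite{GKO,tevet}).\\

A set with $N_\Lambda(R)=O(R^n)$ is a \emph{dense forest} with visibility $V$ if, for all $\epsilon\in(0,1)$, every line segment of length $V(\epsilon)$ passes within distance $\epsilon$ of one of its points. Necessarily, $V(\epsilon)\gg\epsilon^{-d}$ (see~\cite{ATvis}). The following statement disproves the conjecture in~\cite{ATvis}, and confirms the opposite one made by Tevet~\cite{tevet}.

\begin{thm}\label{forest}
For all $n\ge2$ and $\eta>0$, there is a spiral Delone set in $\R^n$ which is a dense forest with visibility
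$$V(\epsilon)\ll\epsilon^{-d}\cdot\log(1/\epsilon)\cdot\left(\log\log(1/\epsilon)\right)^{1+\eta}\qquad\textrm{as}\quad\epsilon\to0.$$
\end{thm}

Uniformly discrete dense forests were constructed by Solomon and Weiss~\cite{SW} and, in the plane and with the optimal exponent, by Alon~\cite{alon}. For forests required neither to be spiral nor to be uniformly discrete, the above bound is that of Tsokanos~\cite{tsok}, and Kashkan~\cite{kashkan} removed its last factor.\\

Section~\ref{secsort} reduces Theorem~\ref{main} to finding a slight modification of the norm whose values on $\Lambda$ are regularly spread. The norm itself will not do, since~\eqref{count} says nothing about thin spherical shells. The main idea, developed in Section~\ref{secsphere}, is to corrugate the spheres at all small scales, so that every one of them sees the mean density of $\Lambda$. Theorem~\ref{main} and Corollary~\ref{coro} are deduced in Section~\ref{secproof}. Sections~\ref{secradii} and~\ref{secforest} establish Theorems~\ref{radii} and~\ref{forest}, and Section~\ref{secopen} lists some questions which remain open.\\

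\paragraph{\textbf{Notation and background}} The Euclidean norm is $|\cdot|$, the closed ball with centre $\x$ and radius $R$ is $B(\x,R)$, and $\|t\|$ is the distance from $t\in\R$ to the nearest integer. In polar coordinates $\x=r\uu$, the Lebesgue measure is $V_n\cdot nr^d\,\mathrm{d}r\,\mathrm{d}\sigma(\uu)$. The symbols $\ll$, $\gg$ and $\asymp$ have their usual meaning. Unless stated otherwise, implicit constants may depend on $n$ and on the fixed data of the statement being proved. We fix a smooth probability density $\phi$ on $\R^n$ supported in $B(\bm0,1)$.

Closed sets $\Lambda_j$ converge to $\Lambda$ in the Chabauty topology if, for all $\epsilon>0$ and all large $j$, every point of either of $\Lambda_j$, $\Lambda$ in $B(\bm0,1/\epsilon)$ is within $\epsilon$ of the other set. Given $a,b>0$, the sets with $\pack\ge a$ and $\cov\le b$ form a compact metrisable space for this topology.

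\section{Sorting a Point Set into a Spiral}\label{secsort}

We first record what is preserved by the maps under consideration.

\begin{lem}[Invariants]\label{invariants}
Let $\Phi$ be tangent to the identity at infinity and let $\Lambda$ be Delone. Then $\Phi$ is bi--Lipschitz, and $\Phi(\Lambda)$ is a Delone set with the same limits at infinity and the same values of $\pack_\infty$ and $\cov_\infty$ as $\Lambda$. If the measures $T^{-n}\sum_{\x\in\Lambda}\delta_{\x/T}$ converge vaguely as $T\to\infty$, then those associated with $\Phi(\Lambda)$ have the same limit. In particular, $\Phi$ preserves asymptotic densities.
\end{lem}

\begin{proof}
The map $\Phi$ is proper, so $\Phi^{-1}$ is also tangent to the identity at infinity, and both have bounded differentials. For each $L>0$, the Mean Value Inequality gives
$$\sup_{|\y|\le L}\left|\Phi^{\pm1}(\x+\y)-\Phi^{\pm1}(\x)-\y\right|\longrightarrow0\qquad\textrm{as}\quad|\x|\to\infty.$$
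This proves the claim on the radii, and shows that $\Lambda-\x_j$ and $\Phi(\Lambda)-\Phi(\x_j)$ have the same limits when $|\x_j|\to\infty$. Integrating along rays, one has $\Phi(\x)=\x+o(|\x|)$. Given a compactly supported continuous $\psi$, the difference $\psi(\Phi(\x)/T)-\psi(\x/T)$ thus tends to $0$ uniformly, and it vanishes for all but $O(T^n)$ points of $\Lambda$. The last claim follows.
\end{proof}

Call a Lipschitz function $f:\R^n\to\R$ \emph{flat} if its Lipschitz constant on $B(\x,1)$ tends to $0$ as $|\x|\to\infty$.

\begin{prop}[Sufficient condition for a deformation onto a spiral]\label{criterion}
Let $\Lambda$ be uniformly discrete. Assume that there are a flat function $f$ and an enumeration $(\x_k)_{k\ge1}$ of $\Lambda$ such that
\begin{equation}\label{sorted}
|\x_k|+f(\x_k)-\sqrt[n]{k}\longrightarrow0.
\end{equation}
Then there is a diffeomorphism $\Phi$ tangent to the identity at infinity such that $\Phi(\Lambda)$ is a spiral set and such that, outside a compact set, $\Phi(\x)$ is a positive multiple of $\x$ with norm $|\x|+f(\x)+o(1)$.
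\end{prop}

\begin{proof}
The convolution $f_1=f*\phi$ is smooth, and both $\nabla f_1$ and $f_1-f$ tend to zero at infinity. Hence $\epsilon_k=\sqrt[n]{k}-|\x_k|-f_1(\x_k)$ tends to $0$. Take a smooth function $\beta$ with $\beta(\bm0)=1$, supported in $B(\bm0,\pack(\Lambda)/2)$, and put
$$f_2(\x)=f_1(\x)+\sum_{k\ge1}\epsilon_k\,\beta(\x-\x_k).$$
The terms of the sum have disjoint supports, so $\nabla f_2$ and $f_2-f$ tend to zero at infinity. Moreover, $|\x_k|+f_2(\x_k)=\sqrt[n]{k}$ for all $k$.

Since $f_2(\x)=o(|\x|)$, the vector field $\w(\x)=f_2(\x)\,\x/|\x|$ is $o(|\x|)$ and its differential tends to zero. Let $\zeta:\R^n\to[0,1]$ be smooth, equal to $0$ on $B(\bm0,1)$ and to $1$ outside $B(\bm0,2)$. For $L$ large enough, $\x\mapsto\zeta(\x/L)\w(\x)$ is $1/2$--Lipschitz on $\R^n$. Therefore
$$\Phi_0(\x)=\x+\zeta(\x/L)\w(\x)$$
defines a diffeomorphism tangent to the identity at infinity, and $|\Phi_0(\x_k)|=\sqrt[n]{k}$ for all $k$ larger than some $k_0$.

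As $n\ge2$, the complement $\Omega$ of the closed discrete set $\{\Phi_0(\x_k)\}_{k>k_0}$ is a connected manifold of dimension at least two. Its compactly supported diffeomorphisms thus act transitively on $k_0$--tuples of distinct points. Compose $\Phi_0$ with one which sends $\Phi_0(\x_k)$ to a point with norm $\sqrt[n]{k}$ for each $k\le k_0$ (such points lie in $\Omega$). This yields the map $\Phi$.
\end{proof}

The simplest choice is $f=0$, with $\Lambda$ listed by non--decreasing norm. The index $k$ then lies between $N_\Lambda(|\x_k|)$ and the left limit of $N_\Lambda$ at $|\x_k|$, while
\begin{equation}\label{root}
\left||\x_k|-\sqrt[n]{k}\right|\le\frac{\left||\x_k|^n-k\right|}{|\x_k|^d}\cdotp
\end{equation}
Thus~\eqref{sorted} holds as soon as $N_\Lambda(R)=R^n+o(R^d)$. This proves the sufficiency of~\eqref{counttheta} when $\theta=0$, and provides explicit examples.

\begin{prop}[Explicit spirals from periodic sets]\label{explicit}
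Let $\Lambda$ be a finite union of translates of a lattice, dilated so as to have density $V_n^{-1}$. List its nonzero points $\x_1,\x_2,\dots$ by non--decreasing norm, ties being broken arbitrarily, and set $\uu_k=\x_k/|\x_k|$. Then the spiral set~\eqref{spiral} satisfies
$$|\bm{s}_k-\x_k|\ll|\x_k|^{-(n-1)/(n+1)}.$$
It is Delone, it has an asymptotic density, and its radii $\pack_\infty$ and $\cov_\infty$ are equal to $\pack(\Lambda)$ and $\cov(\Lambda)$.
\end{prop}

\begin{proof}
By Landau's theorem~\cite{landau} (see also~\cite{hlawka}), a translate of a lattice with covolume $v$ has $V_nR^n/v+O(R^{n(n-1)/(n+1)})$ points in $B(\bm0,R)$. The estimate then follows from~\eqref{root}. It implies the other claims, since the points $\bm{s}_k$ are pairwise distinct.
\end{proof}

The directions $\uu_k$ do not depend on the dilation. For instance, the directions of the nonzero integer vectors, sorted by length, define a spiral Delone set with an asymptotic density.

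\section{Averaging over Corrugated Spheres}\label{secsphere}

Let $\rho:\R^n\to[0,\infty)$ be continuous, with spherical means $\bar\rho(r)=\int\rho(r\uu)\,\mathrm{d}\sigma(\uu)$. Suppose that $\bar\rho$ is close to $1$ only on average over long intervals. The next proposition provides hypersurfaces $\{h(t,\uu)\uu:\uu\in\Sph^d\}$, close to spheres, over \emph{each} of which the mean of $\rho$ is close to $1$.

\begin{prop}[Corrugated spheres]\label{spheres}
Let $(J_m)_{m\ge0}$ be positive integers tending to infinity with $J_{m+1}-J_m\in\{0,1\}$. Assume that, as $m\to\infty$,
\begin{itemize}
\item[(a)] $M_m:=\sup\{\rho(\x):2^{m-1}\le|\x|\le2^{m+2}\}=o(2^{J_m/4})$;
\item[(b)] the mean of $\bar\rho$ over an interval $I\subset[2^{m-1},2^{m+2}]$ with length $|I|\ge2^m4^{-J_m-1}$ tends to $1$, uniformly in $I$.
\end{itemize}
Then there are an integer $m_0$ and a continuous function $h(t,\uu)=t+\xi(t,\uu)$ on $[2^{m_0},\infty)\times\Sph^d$ which, on each interval $2^m\le t\le2^{m+1}$, is affine in $t$ and satisfies
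\begin{equation}\label{xi}
|\xi|\ll2^m4^{-J_m},\qquad|\partial_t\xi|\ll4^{-J_m},\qquad|\xi(t,\uu)-\xi(t,\uu')|\ll2^m2^{-J_m}|\uu-\uu'|,
\end{equation}
and which is such that
\begin{equation}\label{average}
A(t):=\int_{\Sph^d}\rho\left(h(t,\uu)\uu\right)\mathrm{d}\sigma(\uu)\longrightarrow1\qquad\textrm{as}\quad t\to\infty.
\end{equation}
\end{prop}

The function $\xi$ will be a sum of independent random ripples. Their effect is controlled one scale at a time, simultaneously for all $t$, following the pattern of the work of Shmerkin and Suomala~\cite{SS} on spatially independent martingales. We use Hoeffding's inequality~\cite{hoeffding}: if the random variables $Y_i\in[0,c_i]$ are independent, then
\begin{equation}\label{hoeff}
\Prob\left(\left|\sum_i(Y_i-\E Y_i)\right|>s\right)\le2\exp\left(-\frac{2s^2}{\sum_ic_i^2}\right).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{spheres}] There are five steps. The implicit constants depend on $n$ only.\\

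\paragraph{\emph{Step 1: definition of the random ripples.}} Fix a Lipschitz function $\chi:\R^n\to[0,1]$ equal to $1$ on $[0,1]^n$ and to $0$ outside $(-1,2)^n$. Let $T_{m,j,\z}$, where $m,j\ge0$ and $\z\in\Z^n$, be independent and uniform in $[0,1]$. We call $j$ the \emph{scale} of such a variable. For $\uu\in\Sph^d$, set
$$U_{m,j}(\uu)=4\left\|\sum_{\z\in\Z^n}\chi(2^j\uu-\z)\,T_{m,j,\z}\right\|-1.$$
Whatever the values of the variables, $|U_{m,j}|\le1$ and $U_{m,j}$ is $O(2^j)$--Lipschitz. Partition the sphere into the cells
$$C_{j,\w}=\left\{\uu\in\Sph^d\,:\,2^j\uu\in\w+[0,1)^n\right\},\qquad\w\in\Z^n.$$
On $C_{j,\w}$, the function $U_{m,j}$ involves only the variables $T_{m,j,\z}$ with $\z-\w\in\{-1,0,1\}^n$, and $T_{m,j,\w}$ occurs with coefficient $1$. The sum defining $U_{m,j}(\uu)$ is thus uniform modulo one. It follows that, for each fixed $\uu$, the variables $U_{m,j}(\uu)$ are independent and uniform in $[-1,1]$.

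Define $\xi(2^m,\uu)=2^m\sum_{j\ge J_m}4^{-j}U_{m,j}(\uu)$ and interpolate linearly in $t$. The bounds~\eqref{xi} then hold surely. Until Step~5, fix a large $m$, write $J=J_m$ and $M=M_m$, and let $t\in[2^m,2^{m+1}]$. Then $h(t,\uu)\in[2^{m-1},2^{m+2}]$ and
\begin{equation}\label{series}
h(t,\uu)=t+\sum_{j\ge J}\left(a_j(t)U_{m,j}(\uu)+b_j(t)U_{m+1,j}(\uu)\right),
\end{equation}
where $a_j(t)=(2^{m+1}-t)4^{-j}$ and $b_j(t)=2(t-2^m)4^{-j}$, except that $b_J=0$ if $J_{m+1}>J$. In particular,
\begin{equation}\label{coeff}
2\max\{a_j(t),b_j(t)\}\ge2^m4^{-j}\qquad\textrm{for all}\quad j\ge J+1.
\end{equation}

For $j\ge J-1$, let $A_j(t)$ be the integral of $A(t)$ with respect to the variables of scale larger than $j$. Thus $A_{J-1}(t)=\E A(t)$. Since~\eqref{series} converges uniformly and $\rho$ is continuous, $A_j(t)\to A(t)$ surely as $j\to\infty$.\\

\paragraph{\emph{Step 2: the expectation is close to $1$.}} The law of $h(t,\uu)$ does not depend on $\uu$. By Fubini's Theorem, $\E A(t)=\E\,\bar\rho(h(t,\uu_0))$ for any fixed $\uu_0$. Of the two terms of scale $J+1$ in~\eqref{series}, single out one with the larger coefficient, and condition on all the other terms. By~\eqref{coeff}, $h(t,\uu_0)$ is then uniform in an interval to which~(b) applies. Hence, uniformly in $t$,
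\begin{equation}\label{expect}
A_{J-1}(t)=1+o(1)\qquad\textrm{as}\quad m\to\infty.
\end{equation}

\paragraph{\emph{Step 3: dependence on $t$.}} We claim that, surely, for all $j\ge J-1$ and $t,t'\in[2^m,2^{m+1}]$,
\begin{equation}\label{lip}
|A_j(t)-A_j(t')|\ll M\,4^j\,2^{-m}\,|t-t'|.
\end{equation}
Let $j\ge J$ and fix $\uu$. Of $U_{m,j+1}(\uu)$ and $U_{m+1,j+1}(\uu)$, single out one with the larger coefficient at $t$, and freeze all the other values $U_{\cdot,\cdot}(\uu)$. Then $h(t,\uu)$ and $h(t',\uu)$ are uniform in two intervals $I$ and $I'$ (the latter possibly a point), whose endpoints differ by $O(|t-t'|)$, and $|I|\ge2^m4^{-j-1}$ by~\eqref{coeff}. The means over $I$ and $I'$ of a function with values in $[0,M]$ differ by $O(M|t-t'|/|I|)$. Apply this to $r\mapsto\rho(r\uu)$, and integrate over the frozen values of scale larger than $j$ and over $\uu$. This gives~\eqref{lip} for $j\ge J$. The case $j=J-1$ follows from the case $j=J$ by taking expectations.\\

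\paragraph{\emph{Step 4: each scale has a small effect.}} Fix $j\ge J$ and $t$, and condition on the variables of scale less than $j$. Splitting the integral over $\Sph^d$ along the cells $C_{j,\w}$, write $A_j(t)=\sum_{\w}Y_{\w}$. The conditional expectation of this sum is $A_{j-1}(t)$, and $0\le Y_{\w}\le M\sigma(C_{j,\w})$. By Step~1, the $Y_{\w}$ are independent when $\w$ runs through a given class modulo $3\Z^n$. Furthermore, since $d\ge1$,
$$\sum_{\w}\sigma(C_{j,\w})^2\le\max_{\w}\sigma(C_{j,\w})\ll2^{-jd}\le2^{-j}.$$
Applying~\eqref{hoeff} to each of the $3^n$ classes gives, for some $c=c(n)>0$,
$$\Prob\left(|A_j(t)-A_{j-1}(t)|>M2^{-j/4}\right)\le2\cdot3^n\exp\left(-c\,2^{j/2}\right).$$

Let $\mathcal{E}_m$ be the event that $|A_j(t)-A_{j-1}(t)|>M2^{-j/4}$ for some $j\ge J$ and some $t=2^m(1+l8^{-j})$, where $l\in\{0,\dots,8^j\}$. Then
$$\Prob(\mathcal{E}_m)\ll\sum_{j\ge J_m}8^j\exp\left(-c\,2^{j/2}\right)\longrightarrow0\qquad\textrm{as}\quad m\to\infty.$$
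Outside $\mathcal{E}_m$, inequality~\eqref{lip} shows that $|A_j(t)-A_{j-1}(t)|\ll M(2^{-j/4}+2^{-j})$ for all $j\ge J$ and \emph{all} $t\in[2^m,2^{m+1}]$. Summing over $j$,
\begin{equation}\label{total}
|A(t)-A_{J-1}(t)|\ll M_m2^{-J_m/4}.
\end{equation}

\paragraph{\emph{Step 5: conclusion.}} In view of~(a), \eqref{expect} and~\eqref{total}, it is enough to find an outcome lying outside $\mathcal{E}_m$ for all large $m$. The probabilities of these events need not be summable. However, $\mathcal{E}_m$ depends only on $\omega_m$ and $\omega_{m+1}$, where $\omega_m=(T_{m,j,\z})_{j,\z}$.

Take $m_0$ so large that the above applies and $\Prob(\mathcal{E}_m)<1/4$ for all $m\ge m_0$. Call a value of $\omega_m$ \emph{admissible} if the set of $\omega_{m+1}$ for which $\mathcal{E}_m$ then occurs has probability at most $1/2$. By Markov's inequality, the inadmissible values have probability less than $1/2$. Given an admissible $\omega_m$, there is therefore an admissible $\omega_{m+1}$ for which $\mathcal{E}_m$ does not occur. Starting from any admissible $\omega_{m_0}$, the required outcome is obtained by induction.
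\end{proof}

\section{The Characterisation and its Consequences}\label{secproof}

\begin{proof}[Proof of Theorem~\ref{main}]
A diffeomorphism tangent to the identity at infinity satisfies $|\Phi(\x)-\x|=o(|\x|)$, so the first statement is the case $\theta=1$ of the second.

Suppose that $\Phi(\Lambda)$ is a spiral set and that $|\Phi(\x)-\x|=o(|\x|^\theta)$. Given $\epsilon\in(0,1)$ and $R$ large, $\Phi$ maps $B(\bm0,R)$ into $B(\bm0,R+\epsilon R^\theta)$, and its complement into that of $B(\bm0,R-\epsilon R^\theta)$. Hence $\lfloor(R-\epsilon R^\theta)^n\rfloor\le N_\Lambda(R)\le(R+\epsilon R^\theta)^n$, which gives~\eqref{counttheta}.

Conversely, assume~\eqref{counttheta}. The case $\theta=0$ was treated in Section~\ref{secsort}, so let $\theta>0$. By Proposition~\ref{criterion}, it suffices to find a flat function $f(\x)=o(|\x|^\theta)$ satisfying~\eqref{sorted}.\\

\paragraph{\emph{Step 1: choice of the scales.}} By assumption,
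$$e_m:=1+\sup_{2^{m-2}\le R\le2^{m+3}}\frac{|N_\Lambda(R)-R^n|}{R^d}=o\left(2^{\theta m}\right).$$
Choose reals $\gamma_m\ge2$ with $0\le\gamma_{m+1}-\gamma_m\le1$, tending to infinity so slowly that $2^{\gamma_m}e_m=o(2^{\theta m})$. The integers $J_m=\lfloor((1-\theta)m+\gamma_m)/2\rfloor$ are positive, tend to infinity and have increments in $\{0,1\}$. Since $2^m4^{-J_m}\asymp2^{\theta m-\gamma_m}$,
\begin{equation}\label{scales}
e_m=o\left(2^m4^{-J_m}\right)\qquad\textrm{and}\qquad2^m4^{-J_m}=o\left(2^{\theta m}\right).
\end{equation}

\paragraph{\emph{Step 2: replacing the point set with a density.}} Let $s_0=\min\{1,\pack(\Lambda)/2\}$. For $\x\in\Lambda$, set $s(\x)=s_0/J_m$ if $2^m\le|\x|<2^{m+1}$, and $s(\x)=s_0$ if $|\x|<1$. Define
$$\rho(\y)=V_n\sum_{\x\in\Lambda}s(\x)^{-n}\phi\left(\frac{\y-\x}{s(\x)}\right)\qquad\textrm{and}\qquad\mathrm{d}\nu=\rho(r\uu)\,nr^d\,\mathrm{d}r\,\mathrm{d}\sigma(\uu).$$
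The measure $\nu$ is carried by the disjoint balls $B(\x,s(\x))$, and gives mass $1$ to each of them. One has $M_m\ll J_m^n$, so that assumption~(a) of Proposition~\ref{spheres} holds.

To check~(b), put $P(r)=\nu(B(\bm0,r))-r^n$. Since $\nu(B(\bm0,r))$ lies between $N_\Lambda(r-1)$ and $N_\Lambda(r+1)$, one has $|P(r)|\ll e_m2^{md}$ on $[2^{m-1},2^{m+2}]$ for $m\ge2$. Also, $P'(r)=nr^d(\bar\rho(r)-1)$. For any subinterval $[r_1,r_2]$, an integration by parts gives
$$\int_{r_1}^{r_2}(\bar\rho(r)-1)\,\mathrm{d}r=\left[\frac{P(r)}{nr^d}\right]_{r_1}^{r_2}+\frac dn\int_{r_1}^{r_2}\frac{P(r)}{r^n}\,\mathrm{d}r=O(e_m).$$
Thus~(b) follows from the first relation in~\eqref{scales}.

Let $h=t+\xi$ be given by Proposition~\ref{spheres}. By~\eqref{xi} and~\eqref{scales}, uniformly in $\uu$,
\begin{equation}\label{hest}
h(t,\uu)=t+o(t^\theta)\qquad\textrm{and}\qquad\partial_th(t,\uu)=1+o(1).
\end{equation}

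\paragraph{\emph{Step 3: labelling the hypersurfaces by the mass they enclose.}} Define $g(t)\ge0$ by
$$g(t)^n=\nu\left(\{r\uu:0\le r\le h(t,\uu)\}\right)=\int_{\Sph^d}\int_0^{h(t,\uu)}\rho(r\uu)\,nr^d\,\mathrm{d}r\,\mathrm{d}\sigma(\uu).$$
The region in question lies between two balls with radii $t+o(t^\theta)$, so~\eqref{counttheta} yields $g(t)=t+o(t^\theta)$. The function $g^n$ is continuous and piecewise $C^1$. As $\rho\ge0$, relations~\eqref{hest} and~\eqref{average} show that
$$(g^n)'(t)=\int_{\Sph^d}\rho(h\uu)\,nh^d\,\partial_th\;\mathrm{d}\sigma(\uu)=(1+o(1))\,nt^dA(t)=(1+o(1))\,nt^d.$$
Consequently, $g'(t)\to1$.

By~\eqref{hest}, after increasing $m_0$, each $\x=r\uu$ with large norm determines a unique $\tau(\x)$ such that $h(\tau(\x),\uu)=r$, and $\tau(\x)=|\x|+o(|\x|^\theta)$. Let $\x'=r'\uu'$ be such that $|\x-\x'|\le2$, and write $t=\tau(\x)$ and $t'=\tau(\x')$. By~\eqref{xi}, as $|\x|\to\infty$,
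$$(t-r)-(t'-r')=\xi(t',\uu')-\xi(t,\uu)=o(1)\cdot\left(|t-t'|+r|\uu-\uu'|\right).$$
Here $|r-r'|\le|\x-\x'|$ and $r|\uu-\uu'|\le2|\x-\x'|$. It follows first that $|t-t'|\ll|\x-\x'|$, and then that the left--hand side is $o(1)\cdot|\x-\x'|$.

Together with the properties of $g$, this shows that there is a flat function $f(\x)=o(|\x|^\theta)$ such that $F(\x):=|\x|+f(\x)$ is equal to $g(\tau(\x))$ outside a compact set (multiply $g(\tau(\x))-|\x|$ by a cut--off function). As $g$ and $h(\cdot,\uu)$ are eventually increasing, the definition of $g$ reads
\begin{equation}\label{exact}
\nu(\{F\le R\})=R^n\qquad\textrm{for all large }R.
\end{equation}

\paragraph{\emph{Step 4: conclusion.}} List the points $\x_1,\x_2,\dots$ of $\Lambda$ by non--decreasing value of $F$. The oscillation of $F$ on $B(\x_k,s(\x_k))$ tends to $0$, since $s(\x_k)$ does. Fix $\epsilon>0$, let $k$ be large and put $R=F(\x_k)$. The balls about $\x_1,\dots,\x_k$ are contained in $\{F\le R+\epsilon\}$, whereas those about $\x_k,\x_{k+1},\dots$ do not meet $\{F\le R-\epsilon\}$. By~\eqref{exact},
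$$(R-\epsilon)^n\le k\le(R+\epsilon)^n.$$
This is~\eqref{sorted}, and the proof is complete.
\end{proof}

Sets to which Theorem~\ref{main} applies are supplied by a standard ergodic argument, which we include for completeness.

\begin{lem}[Existence of sets with a density]\label{ergodic}
Let $\mathcal{X}$ be a non--empty, closed and translation invariant family of sets with $\pack\ge a$ and $\cov\le b$, where $a,b>0$. Then some element of $\mathcal{X}$ has an asymptotic density $D>0$ such that $\limsup_{R\to\infty}N_\Lambda(R)/(V_nR^n)\le D$ for all $\Lambda\in\mathcal{X}$.
\end{lem}

\begin{proof}
The function $\Psi(\Lambda)=\sum_{\x\in\Lambda}\phi(\x)$ is continuous on the compact space $\mathcal{X}$. For a fixed ball or box $X$,
$$\int_{TX}\Psi(\Lambda-\y)\,\mathrm{d}\y=\#(\Lambda\cap TX)+O(T^d).$$
Averaging over balls along the orbit of $\Lambda$, one sees that the upper limit in the statement, which is positive, is the integral of $\Psi$ against some invariant probability measure. The largest such integral, say $D$, is attained at an ergodic measure. Apply Wiener's pointwise ergodic theorem (see~\cite[Chap.~6]{krengel}) to this measure and to the dilates of each of the countably many rational axis--parallel boxes $X$ having the origin as a vertex. Almost every $\Lambda$ satisfies $\#(\Lambda\cap TX)\sim D\vol(TX)$ for all of them. This extends to all rational axis--parallel boxes by inclusion--exclusion, and then to all bounded sets with null boundary by approximation.
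\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro}]
(1) The Voronoi cells $W_k$ of a spiral Delone set have bounded diameters and volumes $\asymp1$. For any continuous $\psi\ge0$ on $\Sph^d$, one thus has
$$\sum_{k\le N}\psi(\uu_k)\asymp\sum_{k\le N}\psi(\uu_k)\vol(W_k)=NV_n\int\psi\,\mathrm{d}\sigma+o(N).$$
The condition on $\mu$ is therefore necessary.

Conversely, let $\nu$ be the measure $nr^d\,\mathrm{d}r\,\mathrm{d}\mu(\uu)$ on $\R^n$. It is comparable to the Lebesgue measure, and $\nu(TX)=T^n\nu(X)$. Take a grid of equal cubes, each of mass at least $1$. In each row $(Q_i)_{i\in\Z}$ of cubes parallel to the first axis, choose reals $S_i$ with $S_i-S_{i-1}=\nu(Q_i)$. Place $\lfloor S_i\rfloor-\lfloor S_{i-1}\rfloor$ points of a fixed fine lattice in the interior of $Q_i$. These numbers are positive and bounded, so the resulting set $\Lambda$ is Delone. The rounding errors telescope along rows, whence $\#(\Lambda\cap TX)=T^n\nu(X)+O(T^d)$ for each axis--parallel box $X$. The measures $T^{-n}\sum_{\x\in\Lambda}\delta_{\x/T}$ therefore converge vaguely to $\nu$, and in particular~\eqref{count} holds. By Theorem~\ref{main} and Lemma~\ref{invariants}, the same convergence holds for a spiral Delone set. Testing it against $\psi(\x/|\x|)\bm1_{\{|\x|\le1\}}$, which is continuous $\nu$--almost everywhere, shows that the directions have limiting distribution $\mu$. When $\mu=\sigma$, the convergence says that the set has an asymptotic density.

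(2) By Lemma~\ref{ergodic}, the hull contains a set $\Lambda$ with an asymptotic density, equal to $V_n^{-1}$ after a dilation. The limits at infinity of $\Lambda$ form a non--empty closed invariant subset of the hull, hence all of it. Now apply Theorem~\ref{main} and Lemma~\ref{invariants}.

(3) We first adjust the counting function by a radial rescaling, a device also used in~\cite{DK}. Translate the Delone set $\Lambda$ so that $\bm0\notin\Lambda$. For $H$ fixed and large, $N_\Lambda((j+1)H)-N_\Lambda(jH)\asymp(j+1)^d$ for all integers $j\ge0$. The piecewise affine function $g$ interpolating the values $g(jH)=N_\Lambda(jH)^{1/n}$ thus satisfies $g(0)=0$ and $g'\asymp1$. Hence $r\uu\mapsto g(r)\uu$ is a bi--Lipschitz homeomorphism. The image of $\Lambda$ has exactly $R^n$ points in $B(\bm0,R)$ whenever $R=g(jH)$, so it satisfies~\eqref{count}. Compose with the map given by Theorem~\ref{main}.
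\end{proof}

\section{Optimal Packing and Covering Radii}\label{secradii}

\begin{proof}[Proof of Theorem~\ref{radii}(1)]
The balls with radius $r$ centred on a spiral set form an arrangement with density $r^n$. If $r<\pack_\infty(\Spi)$, it becomes a packing upon removing finitely many balls. If $r>\cov_\infty(\Spi)$, it becomes a covering upon adding finitely many. This gives the first two bounds in~\eqref{three}. The third holds because any limit at infinity of $\Spi$ has $\pack\ge\pack_\infty(\Spi)$ and $\cov\le\cov_\infty(\Spi)$.

Every set with $\pack\ge1$ is contained in a maximal one, which has $\cov\le2$. Lemma~\ref{ergodic}, applied to the family of all sets with $\pack\ge1$ and $\cov\le2$, therefore yields such a set with asymptotic density $\Delta_n/V_n$. Its dilate by $\Delta_n^{1/n}$ has asymptotic density $V_n^{-1}$. Theorem~\ref{main} and Lemma~\ref{invariants} turn it into a spiral Delone set with an asymptotic density attaining the first bound.

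By compactness, the family of sets with $\pack\ge1$ and $\cov\le\kappa_n$ is not empty. The same argument applied to this family shows that the third bound is attained. Finally, $\Theta_n$ is the infimum of the densities of periodic coverings (see~\cite[Chap.~1]{rogers}), so the second bound is best possible by Proposition~\ref{explicit}.
\end{proof}

For the second point, we sort a union of random translates of a lattice, as in Rogers' construction of thin coverings~\cite[Chap.~3]{rogers}. The lattice is taken random as well, so as to control the counting function. Siegel's Mean Value Theorem~\cite{siegel} states that, for the invariant probability measure on lattices $\mathcal{L}$ with covolume $v$ and for any integrable $\psi\ge0$, the expectation of $\sum_{\x\in\mathcal{L}\setminus\{\bm0\}}\psi(\x)$ is $v^{-1}\int\psi$.

\begin{proof}[Proof of Theorem~\ref{radii}(2)]
The implicit constants in this proof are absolute. By Proposition~\ref{explicit}, we may assume that $n$ is large. Let $M=\lceil4n\log n\rceil$ and let $\mathcal{L}$ be a random lattice with covolume $MV_n$. Given $\mathcal{L}$, let $\y_1,\dots,\y_M$ be independent and uniform in $\R^n/\mathcal{L}$, and set $\Lambda=\bigcup_i(\mathcal{L}+\y_i)$.

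For a ball $X$ with radius $R$, the number $Z_R=\#(X\cap(\mathcal{L}+\y_1))$ satisfies
$$\E(Z_R\,|\,\mathcal{L})=\frac{R^n}{M}\qquad\textrm{and}\qquad\E(Z_R^2\,|\,\mathcal{L})=\frac1{MV_n}\sum_{\x\in\mathcal{L}}\vol(X\cap(X+\x)).$$
By Siegel's theorem, $\E Z_R^2=R^n/M+(R^n/M)^2$. Hence $N_\Lambda(R)$ has mean $R^n$ and variance $R^n$. Consider the following three requirements.

\begin{itemize}
\item[(i)] \emph{$N_\Lambda(R)=0$ when $R^n=1/20$, and $|N_\Lambda(R)-R^n|\le10j^3$ when $R^n=j^4$, for all integers $j\ge1$.} By the inequalities of Markov and Chebyshev, this fails with probability at most $1/20+\sum_j(10j)^{-2}<1/10$.

\item[(ii)] \emph{The points of $\Lambda$ are more than $s=(10M)^{-1/n}$ apart.} Each of the sets $\mathcal{L}\setminus\{\bm0\}$ and $\mathcal{L}+\y_i-\y_{i'}$, where $i<i'$, has on average $s^n/M$ points in $B(\bm0,s)$. The probability of failure is thus at most $Ms^n=1/10$.

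\item[(iii)] \emph{$\E(Z_R^2\,|\,\mathcal{L})\le4$ when $R=M^{1/n}$.} This fails with probability at most $1/2$.
\end{itemize}

Fix a lattice satisfying~(iii) whose nonzero vectors are longer than $s$, and note that $s>1/n$. A maximal $1/n$--separated subset of $\R^n/\mathcal{L}$ has at most $M(2n)^n$ points. By the Cauchy--Schwarz inequality, each of them is within $M^{1/n}$ of $\mathcal{L}+\y_i$ with probability at least $1/4$. So the conditional probability that $\cov(\Lambda)>M^{1/n}+1/n$ is at most $M(2n)^n(3/4)^M$, which tends to $0$ as $n\to\infty$ because $4\log(4/3)>1$. There is therefore an outcome satisfying~(i), (ii) and $\cov(\Lambda)\le M^{1/n}+1/n$.

List the points $\x_k$ of this set by non--decreasing norm and put $\uu_k=\x_k/|\x_k|$. By~(i) and monotonicity, $|N_\Lambda(R)-R^n|\ll R^{3n/4}$ whenever $R^n\ge1/20$. The number $v_k=|\x_k|^n>1/20$ thus satisfies $|v_k-k|\ll v_k^{3/4}$, whence $v_k\asymp k$ and
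$$|\bm{s}_k-\x_k|=\left|v_k^{1/n}-k^{1/n}\right|\ll\frac{k^{1/n-1/4}}{n}\le\frac1n\cdotp$$
The spiral set is a bounded displacement of a periodic set, so it has an asymptotic density. Since $s\asymp1$, it satisfies $2\pack(\Spi)\ge s(1-O(1/n))$ and $\cov(\Spi)\le M^{1/n}(1+O(1/n))$, as required.
\end{proof}

\section{A Focus on Dense Forests}\label{secforest}

Theorem~\ref{main} gives no useful bound on how much long segments are bent, so Theorem~\ref{forest} is proved directly. In the spirit of~\cite{alon,tsok}, different ranges of $\epsilon$ are handled by different subsets with summable densities. Here, these subsets are indexed by disjoint arithmetic progressions of values of $k$.

\begin{proof}[Proof of Theorem~\ref{forest}]
Two parameters are used: a constant $K\ge2$, large in terms of $n$, and an integer $i_0$, large in terms of $n$, $\eta$ and $K$. In Steps~1 to~3, the implicit constants depend on $n$ only.\\

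\paragraph{\emph{Step 1: levels, sectors and candidate points.}} To each \emph{level} $i\ge i_0$, attach the power of two $q=q_i$ lying in $[i^{1+\eta},2i^{1+\eta})$, and the quantities
$$b=2^i,\qquad H=2^{2nb},\qquad L_j=Kqb\,2^{jd}\quad(b\le j<2b).$$
This defines an increasing sequence $(L_j)_{j\ge2^{i_0}}$, and $2q\le L_j\le H$ at each level. Since $q_i$ divides $q_{i+1}$ and $\sum_{i\ge i_0}1/q_i<1$, one can choose successively pairwise disjoint residue classes modulo $q_{i_0},q_{i_0+1},\dots$. Let $\mathcal{N}_i$ consist of the elements $k\ge q_i^n$ of the class modulo $q_i$.

For each $l\ge1$, partition $\Sph^d$ into $l^d$ sets with equal measures and diameters $O(1/l)$; this is possible by~\cite{leopardi}. The \emph{sectors} of level $i$ are the sets
$$Q=\left\{r\uu\,:\,(l-1)H\le r<lH,\ \uu\in D\right\},$$
where $D$ belongs to the $l$--th partition. They have diameters $O(H)$ and volumes at least $V_nH^n$, so a set with diameter at most $3H$ meets $O(1)$ of them. Deal out the indices $k\in\mathcal{N}_i$ such that $(l-1)H\le\sqrt[n]{k}<lH$ cyclically among the $l^d$ sectors of this shell. If $k$ goes to $Q$, let $\nu_k$ be the uniform probability measure on $\sqrt[n]{k}\cdot D\subset Q$. A \emph{candidate} $\y_k$ will be drawn with law $\nu_k$. Set $\nu=\sum_{k\in\mathcal{N}_i}\nu_k$.

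Let $X$ be a ball with centre $\x$ and radius $s\le1$. If $|\x|\le q/2$, then $\nu(X)=0$. Otherwise,
\begin{equation}\label{mass}
\nu(X)=\frac{\vol(X\setminus B(\bm0,q))}{qV_n}+O\left(\frac{s^d}{\min\{|\x|,H\}^d}\right).
\end{equation}
Indeed, $X$ meets at most two shells, for which $l\ll1+|\x|/H$, and it subtends a set of directions with measure $O(s^d/|\x|^d)$. Fix such a shell and such a direction $\uu$. The values of $r^n$ for which $r\ge q$ and $r\uu$ lies both in $X$ and in the shell form an interval, with length $\ell(\uu)$ say. The indices given to the sector containing these points run through a progression with difference $ql^d$, and each has density $l^d$ with respect to $\sigma$. They contribute $\ell(\uu)/q+O(l^d)$, and integrating over $\uu$ gives~\eqref{mass}.

Since $2^{-jd}/L_j\le2^{-jn}/(Kqb)$, it follows from~\eqref{mass} that
\begin{equation}\label{massbis}
\nu(X)\ll\frac1q\quad\textrm{in all cases,}\qquad\textrm{and}\qquad\nu(X)\ge\frac{2^{-jn}}{2q}\quad\textrm{if }s=2^{-j}\textrm{ and }|\x|\ge L_j,
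\end{equation}
where $b\le j<2b$.\\

\paragraph{\emph{Step 2: choice of the candidates.}} A \emph{test segment of order $j$} is a segment with endpoints in $2^{-j}\Z^n$ and length in $[L_j,2L_j]$, lying at distance at least $L_j$ from the origin. Its level is the integer $i$ such that $2^i\le j<2^{i+1}$. Its \emph{beads} are the disjoint open balls with radius $2^{-j}$ centred along it at intervals of $2^{1-j}$, starting from an endpoint. There are at least $2^{j-1}L_j$ of them. For some $C_0=C_0(n)$, at most $e^{C_0b}$ test segments of level $i$ pass within distance $1$ of a given sector of that level.

The candidates are fixed level by level, within a level sector by sector, and within a sector by increasing index. At any stage, a bead is \emph{free} if no candidate fixed so far is within distance $1$ of its centre. Given a test segment $\Gamma$, let $p_k(\Gamma)$ be the $\nu_k$--measure of the union of its beads which are free just before $\y_k$ is drawn. Say that $\y_k$ \emph{hits} $\Gamma$ if it falls in this union.

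Let $Q$ be a sector of level $i$. We claim that, whatever the earlier choices, its candidates can be fixed so that, for some $C_1=C_1(n)$:
\begin{itemize}
\item[(i)] at most $C_1L_b/q$ of them are within distance $1$ of any given segment of length $L_b$;
\item[(ii)] each test segment $\Gamma$ of level $i$ such that $\sum_kp_k(\Gamma)\ge(C_0+1)b$, where the sum runs over the indices given to $Q$, is hit by one of them.
\end{itemize}

To see this, draw them independently. For~(i), it is enough to consider the $(n+1)$--neighbourhoods of $e^{O(b)}$ segments with integer endpoints and lengths at most $2L_b$. By~\eqref{massbis}, the number $Z$ of candidates in such a neighbourhood has mean $O(L_b/q)$. As $\E e^Z\le e^{2\E Z}$, a suitable $C_1$ ensures that $\Prob(Z>C_1L_b/q)\le e^{-L_b/q}\le e^{-b2^b}$. So~(i) fails with probability less than $1/2$.

For~(ii), consider the process equal to $\exp(\sum_{k'\le k}p_{k'}(\Gamma))$ as long as no candidate of $Q$ has hit $\Gamma$, and to $0$ afterwards. It starts from $1$, and it is a supermartingale because $(1-p)e^p\le1$. The probability that~(ii) fails for a given $\Gamma$ is thus at most $e^{-(C_0+1)b}$. Only the test segments within distance $1$ of $Q$ matter, so~(ii) fails with probability at most $e^{-b}<1/2$. This proves the claim.\\

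\paragraph{\emph{Step 3: every test segment is hit.}} Let $\Gamma$ have order $j$ and level $i$. For each level $i'\le i$, it is covered by at most $3L_j/L_{2^{i'}}$ segments of length $L_{2^{i'}}$, each of which is within distance $1$ of $O(1)$ sectors of level $i'$. By~(i), the number of candidates of levels at most $i$ within distance $1$ of $\Gamma$ is
$$\ll L_j\sum_{i'\ge i_0}\frac1{q_{i'}}\cdotp$$
Each of them is within distance $1$ of the centres of at most $2^j+1$ beads. As $i_0$ is large, at least half of the beads are therefore still free at the end of level $i$. By~\eqref{massbis}, their union $W$ satisfies
$$\nu(W)\ge2^{j-2}L_j\cdot\frac{2^{-jn}}{2q}=\frac{Kb}{8}\cdotp$$
Since $W$ meets $O(1)$ sectors and $K$ is large, $\nu(W\cap Q)\ge(C_0+1)b$ for some sector $Q$. The beads in $W$ were free while $Q$ was being processed, so the sum in~(ii) is at least $\nu(W\cap Q)$. Thus $\Gamma$ is hit.\\

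\paragraph{\emph{Step 4: conclusion.}} Set $\bm{s}_k=\y_k$ whenever the candidate $\y_k$ is at distance at least $1/2$ from all earlier ones. The points retained are $1/2$--separated, and they include every candidate which hits a test segment.

Treat the remaining indices $k$ in increasing order, choosing each time a point $\bm{s}_k$ with norm $\sqrt[n]{k}$ at distance at least $\delta$ from all the points $\bm{s}_{k'}$ already defined. This is possible if $\delta\in(0,1/2]$ is small in terms of $n$. Indeed, there are $O(k^{d/n})$ indices $k'$ with $|\sqrt[n]{k'}-\sqrt[n]{k}|<1$, and each rules out a set of directions with measure $O(\delta^dk^{-d/n})$. The outcome is a uniformly discrete spiral set $\Spi$.

Given a small $\epsilon>0$, let $j$ be the least integer such that $(n+1)2^{-j}\le\epsilon$. A segment of length $5L_j$ contains a segment of length $3L_j/2-1$ at distance at least $L_j+1$ from the origin. Moving the endpoints of the latter by at most $n2^{-j}$ turns it into a test segment of order $j$, one of whose beads contains a point of $\Spi$. Hence $\Spi$ is a dense forest, and in particular is relatively dense, with
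$$V(\epsilon)=5L_j\ll2^{jd}\,j\,(\log j)^{1+\eta}.$$
This is the required bound.
\end{proof}

\section{Some Open Problems}\label{secopen}

\paragraph{\textbf{Packing radii in high dimensions}} Theorem~\ref{radii} shows that, as $n\to\infty$, the points near the origin have almost no effect on the best covering radius of a spiral set. We do not know whether the same holds for the packing radius. Is the supremum of $\pack(\Spi)$ over spiral sets in $\R^n$ equal to $(1-o(1))\Delta_n^{1/n}$?\\

\paragraph{\textbf{Thinnest coverings}} By Theorem~\ref{main} and Lemma~\ref{ergodic}, the second bound in~\eqref{three} is attained in every dimension in which some thinnest covering by equal balls has a uniformly discrete set of centres. This is so in the plane. Is the bound attained in all dimensions?\\

\paragraph{\textbf{Optimal visibility}} Theorem~\ref{forest} determines the exponent of the best visibility function of a spiral set, but not its order of magnitude. Can the logarithmic factors be removed? In the plane, this is Tevet's question~\cite{tevet} on the existence of a spiral Danzer set.

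\begin{thebibliography}{99}

\bibitem{AT} F.~Adiceam and I.~Tsokanos, \emph{Higher dimensional spiral Delone sets}, arXiv:2010.06428.

\bibitem{ATvis} F.~Adiceam and I.~Tsokanos, \emph{Visibility properties of spiral sets}, arXiv:2111.01843.

\bibitem{akiyama} S.~Akiyama, \emph{Spiral Delone sets and three distance theorem}, Nonlinearity \textbf{33} (2020).

\bibitem{alon} N.~Alon, \emph{Uniformly discrete forests with poor visibility}, Combin. Probab. Comput. \textbf{27} (2018).

\bibitem{BK} D.~Burago and B.~Kleiner, \emph{Separated nets in Euclidean space and Jacobians of biLipschitz maps}, Geom. Funct. Anal. \textbf{8} (1998).

\bibitem{CFR} H.~S.~M.~Coxeter, L.~Few and C.~A.~Rogers, \emph{Covering space with equal spheres}, Mathematika \textbf{6} (1959).

\bibitem{DK} M.~Dymond and V.~Kalu\v{z}a, \emph{Divergence of separated nets with respect to displacement equivalence}, Geom. Dedicata \textbf{218} (2024).

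\bibitem{GKO} S.~E.~Graiff Zurita, B.~Kane and R.~Oishi-Tomiyasu, \emph{Packing theory derived from phyllotaxis and products of linear forms}, arXiv:2106.12333.

\bibitem{hlawka} E.~Hlawka, \emph{\"Uber Integrale auf konvexen K\"orpern I}, Monatsh. Math. \textbf{54} (1950).

\bibitem{hoeffding} W.~Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963).

\bibitem{kashkan} K.~Kashkan, \emph{A new construction of forests with low visibility}, arXiv:2407.01633.

\bibitem{krengel} U.~Krengel, \emph{Ergodic Theorems}, de Gruyter, 1985.

\bibitem{LP} J.~C.~Lagarias and P.~A.~B.~Pleasants, \emph{Local complexity of Delone sets and crystallinity}, Canad. Math. Bull. \textbf{45} (2002).

\bibitem{landau} E.~Landau, \emph{Zur analytischen Zahlentheorie der definiten quadratischen Formen (\"Uber die Gitterpunkte in einem mehrdimensionalen Ellipsoid)}, Sitzungsber. Preuss. Akad. Wiss. (1915).

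\bibitem{leopardi} P.~Leopardi, \emph{Diameter bounds for equal area partitions of the unit sphere}, Electron. Trans. Numer. Anal. \textbf{35} (2009).

\bibitem{marklof} J.~Marklof, \emph{Delone sets generated by square roots}, Amer. Math. Monthly \textbf{127} (2020).

\bibitem{mcmullen} C.~T.~McMullen, \emph{Lipschitz maps and nets in Euclidean space}, Geom. Funct. Anal. \textbf{8} (1998).

\bibitem{MS} R.~Mosseri and J.-F.~Sadoc, \emph{Some attempts toward 3-dimensional phyllotaxy}, arXiv:2511.15450.

\bibitem{rogers} C.~A.~Rogers, \emph{Packing and Covering}, Cambridge University Press, 1964.

\bibitem{SS} P.~Shmerkin and V.~Suomala, \emph{Spatially independent martingales, intersections, and applications}, Mem. Amer. Math. Soc. \textbf{251} (2018).

\bibitem{siegel} C.~L.~Siegel, \emph{A mean value theorem in geometry of numbers}, Ann. of Math. \textbf{46} (1945).

\bibitem{SW} Y.~Solomon and B.~Weiss, \emph{Dense forests and Danzer sets}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{49} (2016).

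\bibitem{tevet} Y.~A.~Tevet, \emph{Chabauty limits of Fermat spirals}, arXiv:2506.22863.

\bibitem{tsok} I.~Tsokanos, \emph{Danzer's problem, effective constructions of dense forests and digital sequences}, arXiv:2111.02773.

\end{thebibliography}

\end{document}
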